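# Exceptional collections on varieties with a torus action of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamata showed that smooth projective toric varieties have full exceptional collections. We prove the same for every smooth projective rational variety with a torus action of complexity one, and more generally for every smooth projective general arrangement variety. The Cox rings of these varieties are obtained from Geigle–Lenzing complete intersections by replacing powers of variables with monomials. We enlarge the grading group and apply Orlov-type semiorthogonal decompositions repeatedly, until the remaining category of matrix factorizations is zero.

## Introduction

### 0.1. Geigle–Lenzing complete intersections and torus actions

We work over an algebraically closed field $k$ of characteristic zero. Herschend, Iyama, Minamoto and Oppermann [HIMO] extended the weighted projective lines of Geigle–Lenzing to higher dimensions by means of the rings
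$$k[T_0,\dots,T_d,X_1,\dots,X_n]/(X_i^{p_i}-\ell_i(T)\mid 1\le i\le n),$$
where the $\ell_i$ are linear forms in general position. They grade such a ring by a group $\mathbb L$ of rank one, so fine that the Veronese subring in the multiples of $\deg T_j$ is just $k[T_0,\dots,T_d]$. Coherent sheaves and Cohen–Macaulay modules are then related by an Orlov-type semiorthogonal decomposition, whose direction is given by the dualizing element $\vec\omega\in\mathbb L$.

Replacing $X_i^{p_i}$ by monomials $m_i$ in pairwise disjoint sets of variables gives the rings
$$k[T_0,\dots,T_d,x_1,\dots,x_N]/(m_i-\ell_i(T)\mid 1\le i\le n).\tag{0.1}$$
These occur as the Cox rings of the *general arrangement varieties* of Hausen, Hische and Wrobel [HHW], that is, varieties with a torus action whose maximal orbit quotient is $\mathbb P^d$ and whose doubling divisors are hyperplanes in general position. For $d=1$ one obtains all normal projective rational varieties with a torus action of *complexity one*, meaning that the general orbit has codimension one [HS].

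We study the following problem.

- Does every smooth projective rational variety with a torus action of complexity one have a full exceptional collection?

These varieties are cellular, so a positive answer is predicted by the expectation that cellular varieties have full exceptional collections (see [EL] for a more general conjecture). The toric case is due to Kawamata [Kaw], with a second proof in [BFK]. Surfaces are covered by Orlov's blow-up formula and were studied further in [HI]. In Picard number one the only non-toric examples are the quadrics of dimension three and four (see [FHN]), which are covered by [Kap]. To our knowledge the general case has remained open.

The toric proofs do not apply directly. The ring (0.1) is singular, so varying its GIT quotient need not give smooth stacks. Passing to matrix factorizations restores smoothness, but leaves a residual category at the end of the process.

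### 0.2. Our results on projective varieties

**Theorem 0.1** (Theorem 4.3). *Every smooth projective general arrangement variety has a full exceptional collection.*

There is no restriction on the dimension, the Picard number or the canonical class. In complexity one we get a complete answer.

**Corollary 0.2** (Corollary 4.4). *A smooth projective variety with a torus action of complexity one has a full exceptional collection if and only if it is rational.*

Both are deduced from a result on complete intersections in toric stacks (Theorem 4.1), which allows several arrangements and monomials with common variables.

### 0.3. Our results on matrix factorizations

An *arrangement potential* is a polynomial $W=\sum_i h_i(p)\,m_i(x)$, where the $m_i$ are monomials and the $h_i$ are linear forms in general position. It is *primitive* if the exponents of its terms are part of a basis of the lattice of degree zero exponents (Definition 2.2).

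**Theorem 0.3** (Theorem 3.1). *Let $W$ be a primitive arrangement potential, and consider an open substack of a generic GIT quotient on which $W$ has proper critical locus. Then the graded matrix factorizations of $W$ on this substack have a full exceptional collection.*

The proof has three steps.

1. We add variables until $W$ has the Veronese property of Geigle–Lenzing rings. The original category becomes a direct summand of the new one.
2. We move the stability parameter in the direction of $\vec\omega$. Each wall splits off the categories of smaller potentials, which inherit the Veronese property.
3. We show that no critical points remain after the last wall.

Step 2 uses the wall-crossing theorem of Ballard–Favero–Katzarkov [BFK] and Halpern-Leistner [HL], which extends Orlov's theorem [O]. Adding a variable to create a new wall is the method of Favero, Kaplan and Kelly [FKK] for invertible polynomials; see also the partial compactifications in [FK]. There the critical locus is kept unchanged. We allow it to acquire new components and discard them afterwards.

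## 1. Preliminaries

### 1.1. Quotients of affine spaces

Let $\mathbb L$ be a finitely generated abelian group, $G=\operatorname{Spec}k[\mathbb L]$, and $V$ an affine space whose coordinates have degrees in $\mathbb L$. The *dualizing element* $\vec\omega\in\mathbb L$ is minus the sum of these degrees.

For $v\in V$, let $D(v)\subset\mathbb L_{\mathbb Q}$ be the set of degrees of the coordinates that do not vanish at $v$. The semistable locus of $\theta\in\mathbb L_{\mathbb Q}$ is
$$V(\theta)=\{v\in V\mid \theta\text{ lies in the cone spanned by }D(v)\}.$$
We call a proper subspace of $\mathbb L_{\mathbb Q}$ *special* if it is spanned by degrees of coordinates. We call $\theta$ *generic* if it lies in no special subspace. The following is standard.

**Observation 1.1.** Let $\theta$ be generic.

(a) If $v\in V(\theta)$, then $\theta$ is a combination with positive coefficients of a basis of $\mathbb L_{\mathbb Q}$ contained in $D(v)$.

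(b) $V(\theta)$ does not change when $\theta$ moves along a segment of generic elements.

(c) $[V(\theta)/G]$ is a smooth Deligne–Mumford stack, proper over $\operatorname{Spec}k[V]_0$. In particular it is separated.

### 1.2. Matrix factorizations

Let an additional $\mathbb G_m$ act diagonally on $V$, with tautological character $\chi$. Let $W\in k[V]_0$ have $\mathbb G_m$-weight one, and let $\operatorname{Crit}W$ be the zero set of $dW$. Open subsets are always assumed to be stable under $G\times\mathbb G_m$.

For $U\subset V$ open, $\mathsf{MF}(U)$ denotes the absolute derived category of coherent $(G\times\mathbb G_m)$-equivariant factorizations
$$E_{-1}\to E_0\to E_{-1}\otimes\chi$$
of $W$. We use the following basic facts [BFK, EP].

- Every object is isomorphic to a locally free factorization. Morphisms between these are the invariant part of the hypercohomology of the complex $\mathcal Hom(E,E')$.
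- This complex is acyclic outside $\operatorname{Crit}W$. Hence $\mathsf{MF}(U)=0$ if $U$ contains no critical point.
- Restriction to an open subset is essentially surjective.

The first tool is due to Isik [Is] and Shipman [Sh]. For the equivariant form see [BFK, §2.3] and [Hi].

**Proposition 1.2.** *Let $V=\mathbb A^N\times\mathbb A^e$ with coordinates $x$ and $p$ of $\mathbb G_m$-weights $0$ and $1$, and let $W=\sum_a p_ag_a(x)$. Suppose that $g_1,\dots,g_e$ cut out a subscheme $Y$ of codimension $e$ in an open subset $U\subset\mathbb A^N$. Then*
$$\mathsf D^{\mathrm b}(\operatorname{coh}[Y/G])\simeq\mathsf{MF}(U\times\mathbb A^e).$$

For a surjection $\lambda:\mathbb L\to\mathbb Z$, write $V=V_\lambda\times V_+\times V_-$ according to whether the $\lambda$-weight of a coordinate is zero, positive or negative. We grade $V_\lambda$ by $\operatorname{Ker}\lambda$ and equip it with the restriction of $W$.

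**Proposition 1.3** ([BFK, Theorem 3.5.2]). *Suppose that $H=(\operatorname{Ker}\lambda)_{\mathbb Q}$ is special and that $\theta\in H$ lies in no other special subspace. Let $\theta_\pm$ be generic and close to $\theta$, with $\pm\lambda(\theta_\pm)>0$. If $\lambda(\vec\omega)\le0$, then $\mathsf{MF}(V(\theta_+))$ has a semiorthogonal decomposition whose components are $\mathsf{MF}(V(\theta_-))$ and $-\lambda(\vec\omega)$ copies of $\mathsf{MF}(V_\lambda(\theta))$.*

To match this with the cited theorem, let $v\in V(\theta)$. Then $\theta$ is a positive combination of a subset of $D(v)$ which is a basis either of $\mathbb L_{\mathbb Q}$ or of $H$. It follows that
$$V(\theta)\setminus V(\theta_\pm)=V_\lambda(\theta)\times V_\mp.$$
This is an elementary wall crossing with fixed locus $V_\lambda(\theta)$. Since $\lambda$ is surjective, a degree shift identifies each $\lambda$-weight subcategory on the fixed locus with $\mathsf{MF}(V_\lambda(\theta))$.

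The next lemma lets us discard components of the critical locus.

**Lemma 1.4.** *Let $\theta$ be generic and let $U\subset V(\theta)$ be open, with $[(U\cap\operatorname{Crit}W)/G]$ proper. If $\mathsf{MF}(V(\theta))$ has a full exceptional collection, then so does $\mathsf{MF}(U)$.*

*Proof.* By Observation 1.1(c), $Z=U\cap\operatorname{Crit}W$ is closed in $V(\theta)$. Put $U'=V(\theta)\setminus Z$. Then $U$ and $U'$ cover $V(\theta)$, and $U\cap U'$ contains no critical point. The Mayer–Vietoris sequence gives
$$\operatorname{Hom}^*(E,E')\simeq\operatorname{Hom}^*(E|_U,E'|_U)\oplus\operatorname{Hom}^*(E|_{U'},E'|_{U'}).$$
Thus the restriction to $U$ of an exceptional object is exceptional or zero, and restriction preserves semiorthogonality. The non-zero restrictions of a full exceptional collection generate $\mathsf{MF}(U)$, because restriction is essentially surjective. ∎

## 2. Arrangement potentials

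### 2.1. The definition and basic properties

**Setting 2.1.** Let $V=\mathbb A^N\times P_1\times\dots\times P_s$ with $N,s\ge0$, where $P_b$ is a vector space of dimension $e_b\ge1$.

- The coordinates $x_j$ of $\mathbb A^N$ have degree $\vec x_j\in\mathbb L$ and $\mathbb G_m$-weight $0$.
- All coordinates of $P_b$ have the same degree $-\vec c_b$, and $\mathbb G_m$-weight $1$.
- $I=I_1\sqcup\dots\sqcup I_s$ is a finite set, where $n_b=\#I_b$ may be zero. For $i\in I_b$ we are given a monomial $m_i=\prod_jx_j^{a_{ij}}$ of degree $\vec c_b$ and a linear form $h_i$ on $P_b$.
- For each $b$, any at most $e_b$ of the forms $h_i$ with $i\in I_b$ are linearly independent.

We call $W=\sum_{i\in I}h_im_i$ an *arrangement potential*. Its *dimension* is $\dim V-\operatorname{rank}\mathbb L$.

Consider the lattice
$$M=\Big\{(a,d)\in\mathbb Z^N\times\mathbb Z^s\ \Big|\ \sum_ja_j\vec x_j=\sum_bd_b\vec c_b\Big\}.$$
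For $i\in I_b$ it contains $\mu_i=((a_{ij})_j,\epsilon_b)$, where $\epsilon_b$ is the $b$-th unit vector.

**Definition 2.2** (Primitive, complete). We say that $W$ is *primitive* if the $\mu_i$ are part of a basis of $M$. We say that $W$ is *complete* if the $\mu_i$ are linearly independent and
$$M\cap\mathbb Z_{\ge0}^{N+s}=\sum_{i\in I}\mathbb Z_{\ge0}\,\mu_i.$$

Completeness is the Veronese property mentioned in the introduction. For example, it holds for the monomials $m_i=x_i^{p_i}$ with the Geigle–Lenzing grading.

**Lemma 2.3.** *Let $W$ be complete.*

(a) *For each surjection $\lambda:\mathbb L\to\mathbb Z$, the restriction of $W$ to $V_\lambda$ is a complete arrangement potential.*

(b) *For generic $\theta$, the stack $[(V(\theta)\cap\operatorname{Crit}W)/G]$ is proper.*

*Proof.* (a) The space $V_\lambda$ retains some of the $x_j$ and some of the $P_b$. Its lattice consists of the elements of $M$ supported on the retained indices, and the surviving terms of $W$ are those whose $\mu_i$ is so supported. A non-negative combination of the $\mu_i$ has this support if and only if all the $\mu_i$ occurring in it do. The condition on the $h_i$ passes to subsets.

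(b) Let $v$ be a critical point, with component $p_b\in P_b$, and put $w_i=(h_im_i)(v)$. Applying the vector fields $x_j\partial_{x_j}$ and the Euler vector fields of the $P_b$ to $W$ gives $\sum_iw_i\mu_i=0$. Hence all $w_i$ vanish.

Fix $b$ and let $J=\{i\in I_b\mid m_i(v)\ne0\}$. Then $h_i(p_b)=0$ for $i\in J$. Differentiating along $P_b$ gives $\sum_{i\in J}m_i(v)h_i=0$. If $J$ is non-empty, general position forces $\#J>e_b$. The $h_i$ with $i\in J$ then span $P_b^*$, so $p_b=0$.

Therefore every function $m_ih$ with $i\in I_b$ and $h\in P_b^*$ vanishes at $v$. By completeness these functions generate the algebra $k[V]_0$. So the critical locus lies over one point of $\operatorname{Spec}k[V]_0$, and Observation 1.1(c) applies. ∎

**Observation 2.4.** Suppose that $\theta$ is generic and $V(\theta)\neq\emptyset$. Then the degrees of the coordinates generate a subgroup $\mathbb L_0$ of finite index. Equivariant sheaves decompose according to $\mathbb L/\mathbb L_0$, so $\mathsf{MF}(U)$ is a finite direct sum of copies of the corresponding category for $\mathbb L_0$. Passing to $\mathbb L_0$ changes neither $M$ nor the properness of a quotient. We may therefore assume $\mathbb L=\mathbb Z^{N+s}/M$.

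### 2.2. Completion

Let $W$ be primitive, with $\mathbb L=\mathbb Z^{N+s}/M$. Extend the $\mu_i$ to a basis of $M$ by elements $\nu_1,\dots,\nu_r$, and let $\mu_i^*,\nu_l^*$ be the dual basis.

**Definition 2.5** (Completion). We add new coordinates $y_i$ $(i\in I)$ and $z_l^+,z_l^-$ $(1\le l\le r)$ to $\mathbb A^N$, and call the resulting total space $\widetilde V$. Let
$$\widetilde M=\big\{\big(u,\ (\mu_i^*(u))_i,\ (\nu_l^*(u),-\nu_l^*(u))_l\big)\ \big|\ u\in M\big\}\subset\mathbb Z^{N+s}\times\mathbb Z^I\times\mathbb Z^{2r},$$
and let $\widetilde{\mathbb L}$ be the quotient by $\widetilde M$. The degrees of the coordinates of $\widetilde V$ are the classes of the corresponding unit vectors. The *completion* of $W$ is
$$\widetilde W=\sum_{i\in I}h_i\,y_im_i.$$

**Proposition 2.6.** (a) *$\widetilde W$ is a complete arrangement potential of the same dimension as $W$.*

(b) *For every generic $\theta$ there is a generic $\tilde\theta$ such that $[V(\theta)/G]$ is an open substack of $[\widetilde V(\tilde\theta)/\widetilde G]$, compatibly with the potentials and the $\mathbb G_m$-actions.*

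*Proof.* (a) The lattice of $\widetilde W$ is $\widetilde M\simeq M$, and its terms correspond to the $\mu_i$. If the image of $u\in M$ has non-negative entries, then $\nu_l^*(u)=0$ and $\mu_i^*(u)\ge0$ for all $l$ and $i$. This proves completeness. Both $\dim V$ and $\operatorname{rank}\mathbb L$ grow by $\#I+2r$.

(b) The degrees of the new coordinates are linearly independent, and the quotient of $\widetilde{\mathbb L}$ by them is $\mathbb L$. Setting the new coordinates equal to $1$ therefore identifies $[V/G]$ with the open substack of $[\widetilde V/\widetilde G]$ on which they are invertible. It takes $\widetilde W$ to $W$.

Lift $\theta$ to $\widetilde{\mathbb L}_{\mathbb Q}$, and add $t$ times the sum of the new degrees. For $v\in V(\theta)$, take a basis as in Observation 1.1(a). The degrees in $\widetilde{\mathbb L}_{\mathbb Q}$ of the same coordinates, together with the new degrees, form a basis. For $t\gg0$ our element has positive coefficients in this basis. Only finitely many bases occur, so one $t$ works for all $v$. Take for $\tilde\theta$ a small generic perturbation of this element. ∎

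## 3. Exceptional collections for arrangement potentials

The main result of this section is the following.

**Theorem 3.1.** *Let $W$ be a primitive arrangement potential, $\theta$ generic, and $U\subset V(\theta)$ an open subset such that $[(U\cap\operatorname{Crit}W)/G]$ is proper. Then $\mathsf{MF}(U)$ has a full exceptional collection.*

We regard the zero category as having the empty collection. We need two lemmas.

### 3.1. Orlov-type semiorthogonal decompositions

**Lemma 3.2.** *Let $\theta$ be generic. After a small perturbation of $\theta$, the category $\mathsf{MF}(V(\theta))$ has a semiorthogonal decomposition whose components are*

- *$\mathsf{MF}(V(\theta+t\vec\omega))$ for $t\gg0$, and*
- *finitely many categories $\mathsf{MF}(V_\lambda(\theta'))$, with $\theta'$ generic for $V_\lambda$.*

*Proof.* Let $A$ run over the special subspaces of codimension at least two and the intersections of two distinct special hyperplanes. The finitely many subspaces $A+\mathbb Q\vec\omega$ are proper, so we can perturb $\theta$ to lie in none of them.

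The ray $\theta+t\vec\omega$, $t\ge0$, is then generic except at finitely many points $\theta'$. Each of these lies in exactly one special subspace, which is a hyperplane not containing $\vec\omega$. Define this hyperplane by a surjection $\lambda$ with $\lambda(\vec\omega)<0$. The ray passes from $\lambda>0$ to $\lambda<0$, so Proposition 1.3 applies at every crossing. ∎

### 3.2. The end of the ray

**Lemma 3.3.** *Suppose that $\mathbb L=\mathbb Z^{N+s}/M$, that $I\ne\emptyset$, that the $\mu_i$ form a basis of $M$, and that every $x_j$ divides some $m_i$. Let $\tilde\theta$ be generic for the completion, and let $\tilde\omega$ be its dualizing element. Then $\widetilde W$ has no critical point in $\widetilde V(\tilde\theta+t\tilde\omega)$ for $t\gg0$.*

*Proof.* Here $r=0$, so the $y_i$ are the only new coordinates, and $\widetilde M$ is generated by the exponents of the terms of $\widetilde W$. A homomorphism $\lambda:\widetilde{\mathbb L}\to\mathbb Z$ is therefore the same as a choice of weights for the $x_j$, the $y_i$ and the blocks $P_b$ for which every term $h_iy_im_i$ has weight zero.

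For $t\gg0$ the element $\tilde\theta+t\tilde\omega$ is generic, and its semistable locus does not depend on $t$. Let $v$ be a point of this locus. Observation 1.1(a), and the limit $t\to\infty$, give two facts.

1. A homomorphism $\lambda$ that vanishes on $D(v)$ is zero.
2. If $\lambda\ge0$ on $D(v)$, then $\lambda(\tilde\omega)\ge0$.

We first show that *each monomial $y_im_i$ contains a variable $u_i$ with exponent one, occurring in no other monomial, such that $y_im_i/u_i$ does not vanish at $v$.*

Suppose $x_j(v)=0$. Give $x_j$ weight $-1$, each $y_i$ weight $a_{ij}$, and all other coordinates weight zero. By (2), $1-\sum_ia_{ij}\ge0$. So $x_j$ occurs in exactly one monomial, with exponent one.

If two distinct variables $x_j,x_{j'}$ of the same monomial vanished at $v$, the weights $1,-1$ on them would contradict (1). Hence we can take $u_i=x_j$ if some variable $x_j$ of $m_i$ vanishes at $v$, and $u_i=y_i$ otherwise. This proves the claim.

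Now suppose that $v$ is critical. Fix a block $b$, which exists since $I\neq\emptyset$, and let $p_b$ be the component of $v$ in $P_b$. The derivatives with respect to the $u_i$ and along $P_b$ give
$$h_i(p_b)=0\quad(i\in I_b),\qquad\sum_{i\in I_b}(y_im_i)(v)\,h_i=0.$$
By general position, the first equations imply $p_b=0$ if $n_b\ge e_b$. If $n_b\le e_b$, the second equation implies $(y_im_i)(v)=0$, and hence $u_i(v)=0$, for all $i\in I_b$.

Let $\lambda$ give weight $1$ to the $u_i$ with $i\in I_b$, weight $-1$ to $P_b$, and weight zero to everything else. Then $\lambda\ne0$ and $\lambda(\tilde\omega)=e_b-n_b$.

- If $n_b>e_b$, then $\lambda\ge0$ on $D(v)$, contradicting (2).
- If $n_b<e_b$, then $-\lambda\ge0$ on $D(v)$, contradicting (2).
- If $n_b=e_b$, then $\lambda$ vanishes on $D(v)$, contradicting (1). ∎

### 3.3. Proof of the theorem

**Proposition 3.4.** *If $W$ is complete and $\theta$ is generic, then $\mathsf{MF}(V(\theta))$ has a full exceptional collection.*

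*Proof.* We may assume $V(\theta)\ne\emptyset$. Then the degrees span $\mathbb L_{\mathbb Q}$, and the dimension $\delta$ of $W$ is non-negative. We use induction on the pair $(\delta,\dim V)$, ordered lexicographically. By Observation 2.4 we may assume $\mathbb L=\mathbb Z^{N+s}/M$.

If $V$ is a point, then $\mathbb L=0$, $W=0$ and $\mathsf{MF}(V)\simeq\mathsf D^{\mathrm b}(\operatorname{mod}k)$. So let $\dim V>0$.

*Case 1: some non-zero $\lambda_0:\mathbb L\to\mathbb Z$ is non-negative on all coordinates.* Then $\lambda_0(\vec\omega)<0$, so $V(\theta+t\vec\omega)$ is empty for $t\gg0$. By Lemma 3.2, the category $\mathsf{MF}(V(\theta))$ decomposes into categories $\mathsf{MF}(V_\lambda(\theta'))$. Their potentials are complete by Lemma 2.3(a).

Passing to $V_\lambda$ lowers the rank of the grading group by one and removes at least one coordinate. Thus $\delta$ does not increase and $\dim V$ decreases, so the induction hypothesis applies.

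*Case 2: there is no such $\lambda_0$.* By duality of cones, the degrees of the coordinates satisfy a linear relation with strictly positive coefficients. Hence $M$ contains an element $u$ all of whose entries are positive.

Every element of $M$ becomes non-negative after adding a large multiple of $u$. Completeness now shows that the $\mu_i$ form a basis of $M$. Since $u$ is a non-negative combination of the $\mu_i$, all entries of $\sum_i\mu_i$ are positive. In particular $W$ is primitive and satisfies the hypotheses of Lemma 3.3.

Take the completion $\widetilde W$ and an element $\tilde\theta$ as in Proposition 2.6. By Lemmas 3.2 and 3.3, the category $\mathsf{MF}(\widetilde V(\tilde\theta))$ decomposes into categories $\mathsf{MF}(\widetilde V_\lambda(\theta'))$. Their potentials are complete by Proposition 2.6(a) and Lemma 2.3(a).

The image of $\sum_i\mu_i$ in $\widetilde M$ has all entries positive. So every non-zero $\lambda$ has both a positive and a negative weight on $\widetilde V$. Passing to $\widetilde V_\lambda$ therefore removes at least two coordinates, and its potential has dimension less than $\delta$. By induction, $\mathsf{MF}(\widetilde V(\tilde\theta))$ has a full exceptional collection.

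Finally, $[V(\theta)/G]$ is an open substack of $[\widetilde V(\tilde\theta)/\widetilde G]$, with proper critical locus by Lemma 2.3(b). The assertion follows from Lemma 1.4. ∎

*Proof of Theorem 3.1.* We may assume that $U\ne\emptyset$, and then that $\mathbb L=\mathbb Z^{N+s}/M$. By Proposition 2.6, $[U/G]$ is an open substack of a generic quotient for the complete potential $\widetilde W$. Apply Proposition 3.4 to $\widetilde W$, and then Lemma 1.4. ∎

**Example 3.5.** Let $N=s=e_1=1$ and $W=px^a$, with $\deg x=1$ and $\deg p=-a$. For $\theta<0$ we obtain the graded singularity category of $k[x]/(x^a)$.

The completion is $pyx^a$, where $x,p,y$ have degrees $(1,0),(0,-1),(-a,1)$, and $\tilde\omega=(a-1,0)$. For $a\ge2$ the ray crosses the wall spanned by $\deg p$. This wall contributes $a-1$ copies of $\mathsf D^{\mathrm b}(\operatorname{mod}k)$, and nothing remains beyond it.

More generally, take $W=pf$ for an invertible polynomial $f$ with its maximal grading, and $U=\{p\ne0\}$. Theorem 3.1 then recovers the existence of full exceptional collections proved in [FKK].

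## 4. General arrangement varieties

### 4.1. Complete intersections in toric stacks

Keep Setting 2.1. Choose coordinates $p_1,\dots,p_e$ on $P=\prod_bP_b$, where $e=\sum_be_b$, and write $W=\sum_ap_ag_a(x)$. The equations $g_a=0$ say that for each $b$ the vector $(m_i)_{i\in I_b}$ is a linear relation among the $h_i$.

**Theorem 4.1.** *Let $W$ be primitive and $\theta$ generic. Suppose that $g_1,\dots,g_e$ cut out a smooth subscheme $Y$ of codimension $e$ in $\mathbb A^N(\theta)$, and that $[Y/G]$ is proper. Then $\mathsf D^{\mathrm b}(\operatorname{coh}[Y/G])$ has a full exceptional collection.*

*Proof.* The set $U=\mathbb A^N(\theta)\times P$ is open in $V(\theta)$. A point $(x,p)\in U$ is critical if and only if $x\in Y$ and $\sum_ap_a\,dg_a(x)=0$. The $dg_a$ are linearly independent along $Y$, so $U\cap\operatorname{Crit}W=Y\times\{0\}$. The assertion follows from Theorem 3.1 and Proposition 1.2. ∎

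Primitivity cannot be weakened to linear independence of the $\mu_i$. The Fermat cubic curve, with the standard $\mathbb Z$-grading, satisfies all the other hypotheses and has no exceptional objects.

### 4.2. Cox rings

We use the following structure theorem of Hausen–Süß [HS]; see also [HHW] and [ADHL, §4.4].

**Proposition 4.2.** *Let $X$ be a normal projective general arrangement variety with acting torus $\mathbb T$ and quotient $\pi:X\dashrightarrow\mathbb P^d$, so that $k(X)^{\mathbb T}=k(\mathbb P^d)$. Then the $\operatorname{Cl}(X)$-graded Cox ring of $X$ has a presentation (0.1) in which:*

- *all variables are homogeneous, the $T_j$ have a common degree $\vec c$, and $\pi=(T_0:\dots:T_d)$;*
- *any at most $d+1$ of the linear forms $\ell_i$ are linearly independent;*
- *the $m_i$ are non-constant monomials of degree $\vec c$ in pairwise disjoint sets of variables.*

*Every normal projective rational variety with a torus action of complexity one is a general arrangement variety with $d=1$.*

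**Theorem 4.3.** *Every smooth projective general arrangement variety $X$ has a full exceptional collection.*

*Proof.* The case $d=0$ is Kawamata's theorem, so let $d\ge1$. Let $R$ be the Cox ring and $\mathbb L=\operatorname{Cl}(X)$. Adjoining a variable $x$ with the relation $x=\ell(T)$, for a general linear form $\ell$, does not change $R$. We may thus assume $n\ge d+2$.

(i) *We construct the potential.* Put
$$P=\Big\{p\in k^n\ \Big|\ \sum_ip_i\ell_i=0\Big\},\qquad e=\dim P=n-d-1,$$
and let $h_i$ be the restriction to $P$ of the $i$-th coordinate. Any $e$ of the $h_i$ are linearly independent, since the $d+1$ forms $\ell_i$ with the complementary indices are. So $W=\sum_ih_im_i$ is an arrangement potential with one block.

Eliminating the $T_j$ gives $R=k[x_1,\dots,x_N]/(g_1,\dots,g_e)$. The map $(m_1,\dots,m_n):\mathbb A^N\to\mathbb A^n$ is flat, because the $m_i$ are non-constant and involve disjoint sets of variables. Hence $\operatorname{Spec}R$ has codimension $e$.

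(ii) *We show that $W$ is primitive.* The $\mu_i$ are linearly independent by the disjointness of the variables. Suppose that $(a,d')\in M$ satisfies $q\,(a,d')=\sum_ib_i\mu_i$, with integers $b_i$ and $q\ge1$. The homogeneous fraction $f=x^a/T_0^{d'}$ has degree zero, so it is a rational function on $X$. It satisfies
$$f^q=\prod_i\ell_i(T)^{b_i}\big/T_0^{qd'}\in k(\mathbb P^d).$$
As $\mathbb T$ is connected and fixes $f^q$, it fixes $f$. Thus $f\in k(\mathbb P^d)$.

The hyperplanes $\ell_i=0$ are distinct. Taking orders of vanishing along them shows that $q$ divides every $b_i$. So the span of the $\mu_i$ is saturated in $M$, as required.

(iii) *We identify the quotient.* The ample cone of $X$ is open in $\mathbb L_{\mathbb Q}$, so it contains a generic $\theta$. Then $Y=\operatorname{Spec}R\cap\mathbb A^N(\theta)$ is the characteristic space of $X$. Since $X$ is smooth, $Y\to X$ is a $G$-torsor [ADHL, §1.6]. Therefore $Y$ is smooth and $[Y/G]=X$, and Theorem 4.1 applies. ∎

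**Corollary 4.4.** *Let $X$ be a smooth projective variety with a torus action of complexity one. Then the following conditions are equivalent.*

(a) *$X$ is rational.*

(b) *$\mathsf D^{\mathrm b}(\operatorname{coh}X)$ has a full exceptional collection.*

(c) *$H^1(X,\mathcal O_X)=0$.*

*Proof.* (a)⇒(b) follows from Proposition 4.2 and Theorem 4.3.

(b)⇒(c) By additivity, the Hochschild homology of $X$ is concentrated in degree zero. By the Hochschild–Kostant–Rosenberg theorem, $H^j(X,\Omega^i_X)=0$ for $i\ne j$.

(c)⇒(a) The field of invariant rational functions is the function field of a smooth projective curve $C$. By Hilbert's Theorem 90, $X$ is birational to $C\times\mathbb P^{\dim X-1}$. The genus of $C$ therefore equals $\dim H^1(X,\mathcal O_X)$, which is zero. ∎

Our argument gives no control over the extensions between the exceptional objects. In particular it does not produce tilting bundles, which Geigle–Lenzing projective spaces always have [HIMO]. We leave the following open.

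**Problem 4.5.** Which smooth projective general arrangement varieties have a tilting bundle?
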